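# QALYs and PALYs over the life course: discounting, equity and separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the evaluation of populations whose health and productivity vary over time, without assuming separability across individuals or across periods. The main requirement is that evaluating remaining lives and evaluating complete lives give the same ranking when past and future are independent. Together with monotonicity, continuity and a weak fair innings condition, this leaves exactly two families. One adds up discounted weighted life years. The other averages inequality-adjusted life years and ignores their timing. Hence a single strict preference about timing forces the planner to add up across individuals. Productivity invariance reduces the two families to QALYs and PALYs discounted at a constant rate, and to equity-adjusted QALYs plus unadjusted PALYs.

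## 1 Introduction

Health care and workplace interventions change how long people live, when they fall ill and when they can work. An analyst who summarizes these effects by quality-adjusted life years (QALYs) or productivity-adjusted life years (PALYs) must decide how to weigh early years against late ones, and the worse off against the better off. These decisions are usually taken separately. This paper shows that a consistency requirement ties them together, and identifies all the ways of meeting it.

Our starting point is Hansen, Moreno-Ternero and Østerdal (2024), who extend Hougaard et al. (2013) to characterize QALYs, PALYs and several hybrids. Their closing remarks point to fair innings (Williams, 1997), time-varying health and risk as further directions. Hansen et al. (2026) pursue the first and obtain power evaluation functions. Both papers describe a life by one representative state and a duration. Both also impose separability across individuals, so that every evaluation function is a sum from the outset.

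We allow any finite sequence of spells, and we drop separability. Our main axiom comes from the two readings of time offered by Hansen et al. (2024), as total lifetime and as lifetime from the date of an intervention. *Independence of the past* asks that they give the same ranking whenever what happens after that date is statistically independent of what happened before.

Our main result, Theorem 5, says that a planner who accepts this axiom and a few basic conditions has two options. She can add up individual weighted life years, discounted at a rate that may depend on the state. Or she can average Kolm's (1976) equally distributed equivalents of undiscounted weighted life years. Thus a planner who cares about timing must be separable. One who violates separability must ignore the order of spells in every life.

Each family has antecedents. The first has the form of the stationary utilities of Uzawa (1968) and Epstein (1983). Hazen and Pellissier (1996), Guerrero and Herrero (2005) and Bommier (2013) study such forms for health profiles and for lives of uncertain length. The axiomatic results in this line assume expected utility, the counterpart of separability, which we derive. Bommier et al. (2017) obtain a related dichotomy for monotone recursive preferences over temporal lotteries. There the certainty equivalent is restricted by invariance properties, whereas here its form is determined.

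The second family is closest to Mu, Pomatto, Strack and Tamuz (2024). They show that monotone statistics of a real random variable that are additive over independent sums are averages of exponential certainty equivalents. Fritz (2020) studies the underlying stochastic orders on abelian groups. Both works concern a commutative operation. Living one spell after another is not commutative, and our axiom applies on one side only. Additivity, the irrelevance of order and the discounted alternative must therefore all be derived.

Section 2 presents the model and the basic axioms. Section 3 characterizes the two families, and Section 4 specializes them to QALYs and PALYs. Section 5 states the general result. Section 6 discusses the choice between the families, and Section 7 concludes. Proofs are in the Appendix.

## 2 Preliminaries

Let $A$ be a set of health states containing full health $a_*$. A *state* is a pair $x=(a,p)\in S=A\times[0,1]$, where $p$ is productivity. Write $(a,p)\sqsubseteq(a',p')$ if $a'\in\{a,a_*\}$ and $p'\in\{p,1\}$. The best state is $z=(a_*,1)$.

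A *life course*, or *life*, is a right-continuous step function $u=(a_u,p_u):[0,|u|)\to S$ with finitely many steps and finite length $|u|$. Let $L$ be the set of lives. We write $x^t$ for $t$ years in state $x$, abbreviate $x^1$ to $x$, and write $uv$ for $u$ followed by $v$. The life of length zero is denoted by $\mathbf 1$.

A *distribution* is a finitely supported probability $P$ on $L$, where $P(u)$ is the share of the population living $u$. Let $\Delta$ be the set of distributions. We identify $u$ with the distribution in which everybody lives $u$. For instance, $n$ chronic profiles give the distribution $\frac1n\sum_i(a_i,p_i)^{t_i}$. If histories are distributed as $R$ and continuations are independently distributed as $P$, complete lives are distributed as
$$RP=\sum_{u,v}R(u)P(v)\,uv .$$

The planner has complete and transitive preferences $\succsim$ on $\Delta$. An *evaluation function* $E$ represents them if $P\succsim Q\Leftrightarrow E(P)\ge E(Q)$. Preferences are *separable* if $P\succsim Q\Leftrightarrow \alpha P+(1-\alpha)R\succsim\alpha Q+(1-\alpha)R$ for all $P,Q,R\in\Delta$ and $\alpha\in(0,1]$. We never assume this.

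**Example 1.** Let $x=(a_*,0)$ and consider three healthy groups of equal size. The first is unproductive and the second is productive, and each lives 40 years. The third is productive and lives $c$ years. One programme adds 20 years for the first group, and another adds 10 years for the second. They yield
$$P_c=\tfrac13\left(x^{60}+z^{40}+z^c\right),\qquad Q_c=\tfrac13\left(x^{40}+z^{50}+z^c\right).$$
A separable planner ranks the programmes in the same way for every $c$.

### 2.1 BASIC axioms

The first four axioms adapt conditions of Hansen et al. (2024), whose names we keep. They apply to all $P,Q,R\in\Delta$, $u,v\in L$, $\alpha\in[0,1]$ and $t,t'\ge0$.

*Continuity* concerns population shares and lifetime in the best state.

**CONT:** The sets $\{\alpha:\alpha P+(1-\alpha)Q\succsim R\}$ and $\{t:z^t\succsim R\}$ are closed, as are the corresponding sets with $\precsim$.

*Full health and productivity superiority* says that improving a spell does no harm.

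**FHPS:** If $x\sqsubseteq x'$, then $(1-\alpha)P+\alpha\,u(x')^tv\succsim(1-\alpha)P+\alpha\,ux^tv$.

*Positive lifetime desirability* says the same of prolonging a life.

**PLD:** $(1-\alpha)P+\alpha\,uv\succsim(1-\alpha)P+\alpha u$.

*Lifetime monotonicity at full health and productivity* supplies a strict preference.

**LMFHP:** If $t>t'$, then $z^t\succ z^{t'}$.

The next axiom, *fair innings*, says that sharing years equally does no harm when everybody is in the best state. It permits neutrality toward inequality.

**FI:** $z^{\sum_i\alpha_it_i}\succsim\sum_i\alpha_iz^{t_i}$ for every distribution $\sum_i\alpha_iz^{t_i}$.

The last is *independence of the past*. It is a version of Koopmans' (1960) stationarity in which the common past is random, as in Mu et al. (2024).

**IP:** $P\succsim Q\Leftrightarrow RP\succsim RQ$.

IP is silent about interventions targeted by history. It therefore allows priority for those who have had less so far.

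We call these six axioms BASIC.

## 3 Discounted and equity-adjusted life years

A *weight function* is a map $w:S\to[0,1]$ that is nondecreasing for $\sqsubseteq$ and has $w(z)=1$. The set $W$ of weight functions is compact under pointwise convergence. The weighted life years in $u$ are $w(u)=\int_0^{|u|}w(u(s))\,ds$. A *quality weight* is a map $q:A\to[0,1]$ with $q(a_*)=1$. The choices $w=q(a)$, $w=p$ and $w=q(a)p$ give QALYs, PALYs and productivity-and-quality-adjusted life years (PQALYs).

A *discounted life years* evaluation function is
$$E(P)=\sum_uP(u)U(u),\qquad U(u)=\int_0^{|u|}w(u(s))\exp\Big(-\int_0^s\rho(u(s'))\,ds'\Big)ds. \tag{1}$$
Here $w\in W$ and $\rho=rw+\delta$, where $r\ge0$ and $\delta:S\to[0,\infty)$ is nonincreasing for $\sqsubseteq$ with $\delta(z)=0$.

The parameter $r$ measures diminishing returns to accumulated weighted life years. The function $\delta$ measures the additional cost of postponing the rest of a life. Ordinary discounting at rate $r$ is the case $\delta=r(1-w)$.

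The axiom *timing matters* asks for one instance in which order is relevant.

**TM:** There are $u,v\in L$ with $uv\not\sim vu$.

TM involves no inequality between individuals. Nevertheless, it determines how individuals are aggregated.

**Theorem 1.** *These statements are equivalent:*

1. *$\succsim$ is represented by a discounted life years evaluation function (1) with $\delta\not\equiv0$.*
2. *$\succsim$ satisfies BASIC and TM.*

For the second family, define the equally distributed equivalents
$$K_{r,w}(P)=-\frac1r\log\sum_uP(u)e^{-rw(u)}\quad(r>0),\qquad K_{0,w}(P)=\sum_uP(u)w(u).$$
An *equity-adjusted life years* evaluation function is an average of them:
$$E(P)=\alpha K_{0,w_0}(P)+\int_{(0,\infty)\times W}K_{r,w}(P)\,d\mu(r,w), \tag{2}$$
where $\alpha\in[0,1]$, $w_0\in W$, and $\mu$ is a positive Radon measure of mass $1-\alpha$. The planner may thus keep several accounts of life years, each with its own inequality aversion.

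These functions also satisfy *independence of the future*.

**IF:** $P\succsim Q\Leftrightarrow PR\succsim QR$ for all $P,Q,R\in\Delta$.

**Theorem 2.** *These statements are equivalent:*

1. *$\succsim$ is represented by an equity-adjusted life years evaluation function (2).*
2. *$\succsim$ satisfies BASIC and IF.*
3. *$\succsim$ satisfies BASIC and violates TM.*

By Jensen's inequality, $\mu=0$ if and only if $\frac12\mathbf 1+\frac12z^2\sim z$. Given BASIC and IF, this one indifference therefore characterizes the plain sum of weighted life years.

## 4 Combining QALYs and PALYs

We now adapt the productivity axioms of Hansen et al. (2024). *Productivity invariance at common time* considers two equal groups with initial spells of the same length and the same continuation. It makes the planner indifferent about which group receives a productivity gain.

**PICT:** For all $(a,p),(a',p')\in S$, $t\ge0$, $v\in L$ and $c>0$ with $p+c,p'+c\le1$,
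$$\tfrac12(a,p+c)^tv+\tfrac12(a',p')^tv\sim\tfrac12(a,p)^tv+\tfrac12(a',p'+c)^tv .$$

*Productivity sensitivity* says that productivity has some value.

**PS:** $(a_*,1)\succ(a_*,0)$.

Two forms meet these conditions. The *discounted QALY-PALY* evaluation function is
$$E(P)=\sum_uP(u)\int_0^{|u|}e^{-rs}\big[\sigma q(a_u(s))+(1-\sigma)p_u(s)\big]\,ds, \tag{3}$$
where $r\ge0$, $\sigma\in[0,1)$ and $q$ is a quality weight. The *equity-adjusted QALY-PALY* evaluation function is
$$E(P)=\sigma H(P)+(1-\sigma)\sum_uP(u)\int_0^{|u|}p_u(s)\,ds, \tag{4}$$
where $\sigma\in[0,1)$ and $H$ has the form (2) with weight functions that depend on health only.

**Theorem 3.** *These statements are equivalent:*

1. *$\succsim$ is represented by a QALY-PALY evaluation function (3) or (4).*
2. *$\succsim$ satisfies BASIC, PICT and PS.*

In (3), the axioms deliver a constant discount rate, common to health and productivity. In (4), they confine inequality aversion to health.

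For the multiplicative hybrid, we restrict PICT to groups with common health and add *time independence for unproductive individuals*.

**PICHT:** The indifference in PICT holds whenever $a=a'$.

**TIUP:** $(a,0)^t\sim\mathbf 1$ for all $a\in A$ and $t\ge0$.

The *discounted PQALY* evaluation function is
$$E(P)=\sum_uP(u)\int_0^{|u|}q(a_u(s))\,p_u(s)\exp\Big(-\int_0^s\rho(a_u(s'))\,ds'\Big)ds, \tag{5}$$
where $q$ is a quality weight and $\rho(a)\ge\rho(a_*)\ge0$ for all $a\in A$.

**Theorem 4.** *These statements are equivalent:*

1. *$\succsim$ is represented by a discounted PQALY evaluation function (5).*
2. *$\succsim$ satisfies BASIC, PICHT and TIUP.*

The table evaluates Example 1 with $\sigma=3/4$, $r=(\log2)/10$ and $H=K_{r,q}$.

| | $P_{80}$ | $Q_{80}$ | $P_{20}$ | $Q_{20}$ |
|---|---|---|---|---|
| Function (3) | **12.85** | 12.83 | **11.67** | 11.65 |
| Function (4) | **48.94** | 47.89 | 28.94 | **29.27** |

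Function (4) is not separable. When the third group dies young, both programmes help people who are comparatively well off. Their health gains then count for less, and productivity decides.

## 5 The general characterization

Our main result says that the two families of Section 3 exhaust the possibilities.

**Theorem 5.** *These statements are equivalent:*

1. *$\succsim$ is represented by a discounted life years evaluation function (1) or by an equity-adjusted life years evaluation function (2).*
2. *$\succsim$ satisfies BASIC.*

The families overlap exactly where $\delta\equiv0$, in which case (1) is ordinally equivalent to $K_{r,w}$.

None of IP, FI and CONT can be omitted.

- The power function $\sum_uP(u)\sqrt{|u|}$ violates only IP. It is indifferent between $z$ and $\frac12\mathbf 1+\frac12z^4$, but not after a common first year.
- Let $G(u)=\int_0^{|u|}e^sp_u(s)\,ds$. The mean of $G$ violates only FI.
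- The minimum of $G$ over the support of $P$ violates only CONT. It satisfies TM and is not separable.

## 6 Discussion

An analyst who accepts BASIC can choose between the families by asking about timing. Is a year in the best state followed by a year in state $x$ better than the reverse sequence? If so for some $x$, Theorem 1 applies. Otherwise Theorem 2 does.

A question about equity can also settle the choice. Suppose that, in Example 1, the planner prefers $P_{80}$ to $Q_{80}$ and $Q_{20}$ to $P_{20}$. She then violates separability, so her evaluation function has the form (2). She must therefore be indifferent between a decade of illness early in life and the same decade late in life, although neither of her choices involved illness or a change of order.

The results also bear on combining the two adjustments. Suppose that an analyst discounts each person's QALYs, so that TM holds, and then aggregates them by a nonseparable rule. By Theorem 1, the result violates BASIC. If the other five axioms hold, some ranking of interventions must depend on whether lives are counted from birth or from the date of the intervention, even though histories are independent of outcomes.

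## 7 Concluding remarks

A distribution can also be read as the lottery faced by one person. FI is then weak risk aversion over lifetime, and Theorem 1 derives expected utility from stationarity and one strict preference about timing. The proof of Theorem 5 uses only that $S$ is partially ordered with a greatest element, so the states may also include consumption or other attributes.

Our domain of population shares is richer than the fixed populations of Hansen et al. (2024), and it builds in anonymity and invariance to replication. It does not cover risk about the population distribution itself. We also exclude states worse than death. Finally, FI and continuity in shares are not needed in the one-dimensional theorem of Mu et al. (2024). Section 5 shows that dropping either admits further evaluation functions for life courses, and we do not classify those.

## Appendix

We prove Theorem 5 first and deduce the others from it. We use four classical results.

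- **(T1)** A smooth $g$ on $[0,\infty)$ with $(-1)^ng^{(n)}\ge0$ for all $n\ge0$ is the Laplace transform of a finite positive measure on $[0,\infty)$ (Bernstein; see Feller, 1971, XIII.4).
- **(T2)** A polynomial that is strictly positive on $[0,c]$ can, for every large $n$, be written as $\sum_{j=0}^nc_j\tau^j(c-\tau)^{n-j}$ with all $c_j\ge0$ (Bernstein; see Powers and Reznick, 2000).
- **(T3)** An entire function of exponential type that is bounded in modulus by $C$ on the sides of a sector of opening less than $\pi$ is bounded by $C$ inside it (Phragmén–Lindelöf; see Titchmarsh, 1939, §5.6).
- **(T4)** Let $\psi$ be a real function on a commutative monoid, extended linearly to formal sums. Suppose $\psi(u(\mathbf 1-y_1)\cdots(\mathbf 1-y_n))\ge0$ for all $n\ge0$ and all elements $u,y_i$. Then $\psi(u)=\int\chi(u)\,d\lambda(\chi)$ for a finite positive Radon measure $\lambda$ on the compact set of multiplicative maps $\chi$ into $[0,1]$ with $\chi(\mathbf 1)=1$ (Berg et al., 1984, Theorem 4.6.5). By Stone–Weierstrass, such integrals determine any finite signed Radon measure on this set.

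### Proof of Theorem 5

#### The two families satisfy BASIC

For (1), put $\beta(u)=\exp(-\int_0^{|u|}\rho(u(s))\,ds)>0$. Then $U(uv)=U(u)+\beta(u)U(v)$, which gives IP and PLD. The map $t\mapsto U(z^t)$ is continuous, strictly increasing and concave, which gives CONT, LMFHP and FI.

For FHPS, note that $0\le rU\le1$, since $rw\le\rho$. The function $g_x(t)=U(x^tv)$ satisfies
$$g_x'=w(x)(1-rg_x)-\delta(x)g_x,\qquad g_x(0)=U(v). \tag{6}$$
If $x\sqsubseteq x'$, then $(g_{x'}-g_x)'\ge-\rho(x)(g_{x'}-g_x)$. Hence $g_{x'}\ge g_x$, and FHPS follows.

For (2), each $K_{r,w}$ is monotone in the sense of FHPS and PLD. It satisfies $K_{r,w}(RP)=K_{r,w}(R)+K_{r,w}(P)$ and $K_{r,w}(z^t)=t$, and it lies between zero and mean lifetime. These properties pass to averages, and CONT follows by dominated convergence. Thus BASIC and IF hold.

For the converse, assume BASIC. We differentiate the evaluation at the empty life and show that this derivative determines the whole evaluation (Steps 1–3). We then classify the possible derivatives (Steps 4–7).

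#### Step 1. From preferences to an index

Let $\mathcal B$ be the space of formal sums $X=\sum_uX(u)u$ with $\|X\|=\sum_u|X(u)|(1+|u|)<\infty$. Concatenation makes it a real Banach algebra with unit $\mathbf 1$. Let $\mathcal B_+$ be the set of its nonnegative elements. Write $X^\pm$ for positive and negative parts, $[X,Y]=XY-YX$, and $m(X)=\sum_uX(u)$. The functional $m$ is multiplicative.

Write $u\le v$ if $|u|\le|v|$ and $u(s)\sqsubseteq v(s)$ for all $s<|u|$. Let $\mathcal C$ be the closed convex cone generated by the differences $v-u$ with $u\le v$. Then $\mathcal B_+\mathcal C\subseteq\mathcal C$, and $\mathbf 1\le u\le z^k$ whenever $k\ge|u|$.

Put
$$\mathcal P=\{P\in\mathcal B_+:m(P)=1,\ P(\mathbf 1)>0\},\qquad \mathcal P_c=\{P\in\mathcal P:P(\mathbf 1)\ge c,\ \|P\|\le1/c\}\quad(c>0),$$
and write $|P|=\sum_uP(u)|u|$ for mean lifetime. Let $\Pi(X)=\exp(X-m(X)\mathbf 1)$. For $X\in\mathcal B_+$, this compound Poisson distribution belongs to $\mathcal P$ and is invertible in $\mathcal B$. Let $Z_t=\Pi(tz)$ for $t\ge0$.

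Call $V:\mathcal P\to\mathbb R$ an *index* if, for all $P,Q,R\in\mathcal P$ and $t\ge0$:

- **(V1)** $Q-P\in\mathcal C$ implies $V(P)\le V(Q)$;
- **(V2)** $V(\mathbf 1)=0$, and $V$ is Lipschitz on each $\mathcal P_c$;
- **(V3)** $V(P)=V(Q)$ implies $V(RP)=V(RQ)$;
- **(V4)** $V(Z_tP)=t+V(P)$.

An index is nonnegative and satisfies
$$V(RP)=V(RZ_{V(P)}). \tag{7}$$

**Lemma 1.** *There are a function $\Phi$ representing $\succsim$, an index $V$ and a number $d>0$ such that $\Phi=dV$ on $\Delta\cap\mathcal P$ and $V(P)\le|P|/d$ on $\mathcal P$. Moreover,*
$$\Phi(P)=\lim_{\varepsilon\downarrow0}\Phi((1-\varepsilon)P+\varepsilon\mathbf 1)\qquad(P\in\Delta). \tag{8}$$

*Proof.* First, $Q\succsim P$ whenever $P,Q\in\Delta$ and $Q-P$ is a finite sum $\sum_jc_j(v_j-u_j)$ with $c_j\ge0$ and $u_j\le v_j$. To see this, minimize $\sum_jc_j$ over such expressions on the same finite set of lives. By transitivity of $\le$, no life then both sends and receives mass. So $Q$ arises from $P$ by finitely many changes covered by FHPS and PLD. We call this property dominance.

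Dominance and FI give $z^{|P|}\succsim P\succsim\mathbf 1$. By CONT and LMFHP, there is a unique $\Phi(P)\in[0,|P|]$ with $P\sim z^{\Phi(P)}$, and $\Phi$ represents $\succsim$. CONT gives (8). If $Z\in\Delta$ is supported on lives of the form $z^t$, IP gives
$$ZP\sim Zz^{\Phi(P)}=z^{\Phi(P)}Z\sim z^{\Phi(P)+\Phi(Z)}.$$
Hence
$$\Phi(ZP)=\Phi(Z)+\Phi(P). \tag{9}$$

Let $P,Q\in\Delta\cap\mathcal P_c$. Define $B\in\Delta$ by $B(u)=\min\{P(u),Q(u)\}$ for $u\ne\mathbf 1$, so that $Q\succsim B$. Put $\eta=1-P(\mathbf 1)/B(\mathbf 1)\le\|P-Q\|/c$. Then $Y=P-(1-\eta)B$ is nonnegative and has mass $\eta$, and
$$\sum_uY(u)|u|\le\|P-Q\|+\eta|B|\le(1+c^{-2})\|P-Q\|.$$
Let $Z=(1-\eta)\mathbf 1+\sum_uY(u)z^{|u|}$. As $u\le z^{|u|}v$ for every $v$, we have $ZB\succsim P$. By (9),
$$\Phi(P)\le\Phi(B)+|Z|\le\Phi(Q)+(1+c^{-2})\|P-Q\|.$$
So $\Phi$ extends by continuity to $\mathcal P$ and is Lipschitz on each $\mathcal P_c$. The extension retains (9) and $0\le\Phi(P)\le|P|$.

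It also satisfies (V1). Take $P_n\to P$ in $\Delta\cap\mathcal P$, and $h_n\to Q-P$ that are finite nonnegative combinations of generators of $\mathcal C$. Then $(P_n+h_n)^-\to0$. Add this negative part to both $P_n$ and $P_n+h_n$, normalize, apply dominance and pass to the limit.

By (9) and nonnegativity, $\Phi(Z_t)=dt$ for some $d\ge0$. By CONT and LMFHP, $(1-\alpha)\mathbf 1+\alpha z\succ\mathbf 1$ for some $\alpha<1$. For large $t$, $Z_t$ exceeds this distribution by an element of $\mathcal C$. So $d>0$, and $V=\Phi/d$ satisfies (V4).

Finally, approximation and IP show that $V(P)<V(Q)$ implies $V(RP)\le V(RQ)$. If $V(P)=V(Q)$, apply this to $P$ and $Z_tQ$ and let $t\downarrow0$. Exchanging $P$ and $Q$ gives (V3). ∎

#### Step 2. The derivative of an index

**Lemma 2.** *For each index $V$ there is a bounded linear functional $\ell$ on $\mathcal B$, with $\ell(\mathbf 1)=0$ and $\ell(z)=1$, such that*
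$$V(\Pi(X))=\ell(X)+O(\|X\|^2)\qquad(X\in\mathcal B_+,\ \|X\|\le1).$$
*Put $\xi_Y(t)=\ell(e^{-tz}Ye^{tz})$. If $P,Q\in\mathcal P_c$ and $Q=(\mathbf 1+Y)P$ with $\|Y\|\le1$, then*
$$V(Q)=V(P)+\xi_Y(V(P))+O(\|Y\|^2), \tag{10}$$
*uniformly for fixed $c$.*

*Proof.* In each estimate below, the distributions stay in a fixed set $\mathcal P_{c'}$, so (V2) applies. Since $[R,Z_s]=[R-Z_t,Z_s-\mathbf 1]$, (V4) gives, for bounded $s$ and $t$,
$$V(RZ_s)=V(R)+s+O(s\|R-Z_t\|). \tag{11}$$

For $X\in\mathcal B_+$, write $f(X)=V(\Pi(X))$, which is $O(\|X\|)$ on bounded sets. For bounded $X,Y\in\mathcal B_+$, we have $\Pi(X+Y)=\Pi(X)\Pi(Y)+O(\|X+Y\|^2)$. So (7) and (11), with $t=0$, give
$$f(X+Y)=f(X)+f(Y)+O(\|X+Y\|^2).$$
Consecutive terms of the sequence $2^nf(2^{-n}X)$ therefore differ by $O(2^{-n}\|X\|^2)$. Its limit $\ell(X)$ is additive, nonnegative and $O(\|X\|)$ on $\mathcal B_+$, and $f(X)=\ell(X)+O(\|X\|^2)$. Thus $\ell$ extends to a bounded linear functional, with the stated values at $\mathbf 1$ and $z$.

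Next take $X\in\mathcal B_+$ with $\|X\|\le1$, and bounded $t$. Put $\tilde X=e^{-tz}Xe^{tz}$ and $R=\Pi(X)Z_t=Z_t\Pi(\tilde X)$. Then
$$R\,\Pi(\tilde X^-)=Z_t\Pi(\tilde X^+)+O(\|X\|^2).$$
Apply $V$, using (7) and (11) on the left and (V4) on the right. This gives
$$V(\Pi(X)Z_t)=t+\xi_X(t)+O(\|X\|^2). \tag{12}$$

If $Q=(\mathbf 1+Y)P$, then $m(Y)=0$ and $\Pi(Y^-)Q=\Pi(Y^+)P+O(\|Y\|^2)$. By (7) and (12),
$$V(Q)+\xi_{Y^-}(V(Q))=V(P)+\xi_{Y^+}(V(P))+O(\|Y\|^2).$$
Now $V(Q)-V(P)=O(\|Y\|)$, and $\xi_{Y^-}$ has Lipschitz constant $O(\|Y\|)$ on bounded intervals. This proves (10). ∎

We call $\ell$ the *derivative* of $V$. For $X\in\mathcal B_+$, (10) shows that $s\mapsto V(\Pi(sX)P)$ solves the smooth differential equation $\dot t=\xi_X(t)$. Hence
$$V(\Pi(X)P)=T_X(V(P)), \tag{13}$$
where the time-one map $T_X$ of this equation is strictly increasing and depends only on $\ell$ and $X$.

#### Step 3. The derivative determines the index

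The next proof obtains dominance by adding an independent random component, a device also used by Mu et al. (2024).

**Lemma 3.** *Two indices $V,\hat V$ with the same derivative are equal.*

*Proof.* Every element of $\mathcal P$ other than $\mathbf 1$ has the form $P_\varepsilon=\mathbf 1+\varepsilon(Y-\mathbf 1)$, with $Y\in\mathcal B_+$, $m(Y)=1$ and $0<\varepsilon<1$. As $\|Y^n\|=1+n|Y|$, any power series with radius of convergence above one can be evaluated at $Y$. Fix $\varepsilon'\in(\varepsilon,1)$.

There is a real polynomial $G$ with $G(1)=1$, with no zero in the closed unit disc, and with $\varepsilon<G'<\varepsilon'$ on $[0,1]$. To obtain it, approximate $\log(1+\frac{\varepsilon+\varepsilon'}2(\tau-1))$ in $C^1[0,1]$ by a polynomial $g$. Take a Taylor polynomial of $e^g$ of high degree, and divide it by its value at $1$.

The polynomials
$$G,\qquad G_1=\frac{G-1}{\tau-1}-\varepsilon,\qquad G_2=\varepsilon'-\frac{G-1}{\tau-1}$$
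are strictly positive on $[0,1]$, hence on $[0,c]$ for some $c>1$. Put $F(\tau)=\big(\frac{c-1}{c-\tau}\big)^n$. By (T2), for large $n$ the series $FG$, $FG_1$ and $FG_2$ have nonnegative coefficients.

Let $R=F(Y)$ and $B=(FG)(Y)\in\mathcal P$. We have $R=\Pi(X)$ for $X=n\sum_{j\ge1}Y^j/(jc^j)\in\mathcal B_+$. Also,
$$B-RP_\varepsilon=(FG_1)(Y)(Y-\mathbf 1)\in\mathcal C,\qquad RP_{\varepsilon'}-B=(FG_2)(Y)(Y-\mathbf 1)\in\mathcal C .$$

The function $\log(FG)$ is a real power series with radius above one that vanishes at $1$. Separating its positive and negative coefficients and evaluating at $Y$ gives commuting $X_1,X_2\in\mathcal B_+$ with $\Pi(X_2)B=\Pi(X_1)$. By (13), both $V(B)$ and $\hat V(B)$ solve $T_{X_2}(t)=T_{X_1}(0)$, so they are equal. Therefore
$$T_X(V(P_\varepsilon))\le V(B)=\hat V(B)\le T_X(\hat V(P_{\varepsilon'})).$$
Cancel $T_X$, let $\varepsilon'\downarrow\varepsilon$, and exchange the two indices. ∎

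#### Step 4. Restrictions on the derivative

From now on, $V$ is the index of Lemma 1 and $\ell$ is its derivative. Since $|\Pi(su)|=s|u|$,
$$0\le\ell(u)\le|u|/d. \tag{14}$$
Define $\theta(X)=\ell([X,z])$, which equals $\xi_X'(0)$.

**Lemma 4.** *The derivative satisfies*
$$\ell([X,Y])=\theta(X)\ell(Y)-\ell(X)\theta(Y)\qquad(X,Y\in\mathcal B), \tag{15}$$
$$\ell(e^{-X}h)\ge0\qquad(X\in\mathcal B_+,\ h\in\mathcal C). \tag{16}$$

*Proof.* For invertible $P\in\mathcal P$, put $D_P(Y)=\xi_{YP^{-1}}(V(P))$. By (10), $V(Q)=V(P)+D_P(Q-P)+O(\|Q-P\|^2)$ for $Q\in\mathcal P$ near $P$. Note that $D_P(P)=0$ and $D_P(zP)=1$.

For $Y\in\mathcal B_+$, (7) gives $V(P\Pi(sY))=V(PZ_{f(sY)})$, where $f(sY)=s\ell(Y)+O(s^2)$. Differentiating at $s=0$ gives
$$D_P(PY)=\ell(Y)\,D_P(Pz). \tag{17}$$
By linearity this holds for all $Y\in\mathcal B$. For $P=\Pi(sX)$ with $X\in\mathcal B_+$, it reads
$$\xi_{e^{sX}Ye^{-sX}}(f(sX))=\ell(Y)\,\xi_{e^{sX}ze^{-sX}}(f(sX)).$$
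Differentiating at $s=0$ gives $\ell([X,Y])+\ell(X)\theta(Y)=\ell(Y)\theta(X)$. Linearity in $X$ yields (15).

If $u\le v$ and $P(u)>0$, (V1) gives $D_P(v-u)\ge0$. The condition $P(u)>0$ can be removed by considering $(1-\eta)P+\eta u$, which is invertible for small $\eta$, and letting $\eta\downarrow0$. So $D_P\ge0$ on $\mathcal C$.

In particular, $D_P(Pz)=D_P(P(z-\mathbf 1))\ge0$. This number is nonzero by (17), since $D_P\ne0$. Hence $\ell(P^{-1}h)=D_P(h)/D_P(Pz)\ge0$ for $h\in\mathcal C$. Taking $P=\Pi(X)$ gives (16). ∎

**Lemma 5.** *Let $y\in L$ and $h\in\mathcal B$ satisfy $\ell(e^{-sy}y^nh)\ge0$ for all $s\ge0$ and integers $n\ge0$. Then there is a unique finite positive measure $\nu^y_h$ on $[0,1]$ with $\ell(y^nh)=\int\tau^n\,d\nu^y_h$ for all $n$. The hypothesis holds for every $h\in\mathcal C$.*

*Proof.* Apply (T1) to $s\mapsto\ell(e^{-sy}h)$. The resulting measure has moments $\ell(y^nh)=O(n)$, so it is supported on $[0,1]$, where moments determine it. The last claim follows from (16). ∎

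#### Step 5. The case $\theta\ne0$

**Lemma 6.** *Suppose $\theta\ne0$, and put $\beta(X)=\ell(X(z-\mathbf 1))$. Then $\beta$ is multiplicative and*
$$\ell(XY)=\ell(X)m(Y)+\beta(X)\ell(Y). \tag{18}$$

*Proof.* We first show that the probability measure $\nu=\nu^z_{z-\mathbf 1}$ is a point mass. Identify polynomials $F,G$ with their values at $z$. Then $\theta$ vanishes on them. Apply (15) to the identity $[X,FG]=[XF,G]+[GX,F]$ to get
$$\theta(X)\ell(FG)=\theta(XF)\ell(G)+\theta(GX)\ell(F).$$
Fix $X$ with $\theta(X)\ne0$. There is a nonzero $F$ of degree at most two with $\ell(F)=\theta(XF)=0$. Then $\ell(FG)=0$ for every $G$. Taking $G=(\tau-1)F$ gives $\int F^2d\nu=0$, so $F$ vanishes on the support of $\nu$.

Write $F=F(1)+(\tau-1)F_1$. Then $\int F_1\,d\nu=\ell(F)=0$, and $(1-\tau)F_1(\tau)=F(1)$ on the support. If $F(1)\neq0$, then $F_1$ has a constant strict sign there, which is impossible. So $F(1)=0$, and $F_1$ vanishes on the support except possibly at $1$. Its zero integral removes this exception. As $F_1$ is nonzero and has degree at most one, $\nu$ is concentrated at a single point $b\in[0,1]$.

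For $v\in L$ and an integer $k\ge|v|$, the positive measures $\nu^z_{v-\mathbf 1}$ and $\nu^z_{z^k-v}$ add up to $(1+\tau+\dots+\tau^{k-1})\nu$. So the first is concentrated at $b$, and $\ell(z(v-\mathbf 1))=b\ell(v)$. By linearity,
$$\ell((z-b\mathbf 1)X)=m(X)\qquad(X\in\mathcal B). \tag{19}$$

Define the bilinear forms
$$N(X,Y)=\ell(XY)-\ell(X)m(Y)-\beta(X)\ell(Y),$$
$$M(X,Y)=\beta(XY)-\beta(X)\beta(Y)=N(X,Y(z-\mathbf 1)).$$
We must show that both vanish. By (19), $\beta-m=\theta-(1-b)\ell$. Together with (15), this shows that $N$ is symmetric. By definition $N(X,z)=0$, and by (19) $N(zX,Y)=bN(X,Y)$. It follows that $N$ and $M$ vanish whenever either argument is $z$.

Expanding $\ell(X_1X_2X_3)$ in two ways gives
$$N(X_1X_2,X_3)-N(X_1,X_2X_3)=\beta(X_1)N(X_2,X_3)-m(X_3)N(X_1,X_2)-\ell(X_3)M(X_1,X_2).$$
Sum over the three cyclic permutations. The left sides cancel by symmetry, leaving
$$\sum_{\rm cyclic}\Big\{\theta(X_1)N(X_2,X_3)-\ell(X_1)\big[(1-b)N+M\big](X_2,X_3)\Big\}=0 .$$
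Taking $X_1=z$ gives $(1-b)N+M=0$. Taking $X_1=X_2=X_3=X$ then gives $\theta(X)N(X,X)=0$. So $N(X,X)$ vanishes off a hyperplane, and hence everywhere. By symmetry $N=0$, and then $M=0$. ∎

We now derive (1). Since $\ell(u)\le\ell(z^k)=1+b+\dots+b^{k-1}$ for integers $k\ge|u|$, we have $1-(1-b)\ell(P)\ge P(\mathbf 1)$ on $\mathcal P$. Define
$$\hat V(P)=-\frac{\log\big(1-(1-b)\ell(P)\big)}{1-b},$$
with $\hat V=\ell$ if $b=1$. This function satisfies (V1) by (16), (V2) by the preceding bound, and (V3) by (18). It satisfies (V4) by (18), because $\beta(Z_t)=e^{-(1-b)t}$ and $\ell(Z_t)=\int_0^te^{-(1-b)s}ds$. Its derivative is $\ell$, so $V=\hat V$ by Lemma 3. By (8), $\ell$ is a strictly increasing function of $\Phi$ on all of $\Delta$. Thus $\ell$ represents $\succsim$.

Lemma 5 gives $\beta(u)=\int\tau\,d\nu^u_{z-\mathbf 1}\in[0,1]$. IP and LMFHP give $uz\succ u$, so $\beta(u)>0$. By multiplicativity, $\beta(x^t)=e^{-\rho(x)t}$ for some $\rho(x)\in[0,\infty)$. By (18),
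$$\ell(x^{s+t})=\ell(x^s)+e^{-\rho(x)s}\ell(x^t).$$
If $\rho(x)>0$, symmetry in $s$ and $t$ shows that $\ell(x^t)$ is proportional to $1-e^{-\rho(x)t}$. If $\rho(x)=0$, it is additive and nonnegative, hence linear in $t$. So $\ell$ is a positive multiple of a function $U$ as in (1), with $w\ge0$ and $w(z)=1$.

It remains to check the restrictions on the parameters. Put $r=\rho(z)$ and $\delta=\rho-rw$. For $x\sqsubseteq x'$, apply FHPS and (6) at $t=0$ with $v=z^s$. This gives
$$(w(x')-w(x))e^{-rs}+(\delta(x)-\delta(x'))U(z^s)\ge0\qquad(s\ge0).$$
Taking $s=0$ shows that $w$ is nondecreasing. Dividing by $U(z^s)$ and letting $s\to\infty$ shows that $\delta$ is nonincreasing. As $\delta(z)=0$, we have obtained (1).

#### Step 6. The case $\theta=0$: order is irrelevant

Now (15) says that $\ell(XY)=\ell(YX)$, so factors inside $\ell$ can be rotated cyclically. We need arbitrary permutations. The idea of applying Liouville's theorem to a conjugation comes from Rosenblum's (1958) proof of Fuglede's theorem. Here the necessary bound comes from monotonicity.

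**Lemma 7.** *If $\theta=0$, then $\ell(u_1\cdots u_n)$ does not depend on the order of the factors.*

*Proof.* Say that lives $y$ and $u$ *commute under $\ell$* if $\ell(yuv)=\ell(uyv)$ for all $v\in L$. By rotation, they can then be exchanged wherever they are adjacent inside $\ell$. We prove the following claim.

*If $y$ commutes with $z$ under $\ell$, then it commutes with every life under $\ell$.*

Applied to $y=z$, the claim shows that its hypothesis holds for every $y$. A second application then proves the lemma.

Fix $u,v\in L$ and an integer $k\ge|v|$. Consider the entire function
$$F_{u,v}(\zeta)=\sum_{i,j\ge0}\ell(y^iuy^jv)\frac{(-\zeta)^i\zeta^j}{i!\,j!}.$$
The elements $h_j=uy^j(v-\mathbf 1)$ and $h_j'=uy^j(z^k-v)$ belong to $\mathcal C$. By the hypothesis and rotation,
$$\ell\big(y^i(h_j+h_j')\big)=\ell\big(y^{i+j}u(z^k-\mathbf 1)\big).$$
So Lemma 5 gives $\nu^y_{h_j}+\nu^y_{h_j'}=\tau^j\nu$, where now $\nu=\nu^y_{u(z^k-\mathbf 1)}$. Hence there are measurable functions $0\le g_j\le1$ with
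$$\ell(y^iuy^jv)=\ell(y^{i+j}u)+\int_0^1\tau^{i+j}g_j(\tau)\,d\nu(\tau).$$
Substituting,
$$F_{u,v}(\zeta)=\ell(u)+\int_0^1e^{-\zeta\tau}\sum_jg_j(\tau)\frac{(\zeta\tau)^j}{j!}\,d\nu(\tau).$$
Thus $|F_{u,v}(\zeta)|$ is at most a constant times $e^{|\zeta|-\operatorname{Re}\zeta}$. The same holds for $F_{v,u}$, and rotation gives $F_{u,v}(\zeta)=F_{v,u}(-\zeta)$. So for some $C$,
$$|F_{u,v}(\zeta)|\le Ce^{|\zeta|-|\operatorname{Re}\zeta|}.$$

Let $0<\varepsilon<\pi/2$. On the sides of the sector $\varepsilon\le\arg\zeta\le\pi-\varepsilon$, the exponent equals $\tan(\varepsilon/2)\operatorname{Im}\zeta$. Applying (T3) to $F_{u,v}(\zeta)e^{\mathrm i\tan(\varepsilon/2)\zeta}$ gives
$$|F_{u,v}(\zeta)|\le Ce^{\tan(\varepsilon/2)\operatorname{Im}\zeta}$$
throughout the sector. Letting $\varepsilon\downarrow0$ bounds $F_{u,v}$ by $C$ on the upper half-plane. Its coefficients are real, so it is bounded on $\mathbb C$ and therefore constant. Hence $0=F_{u,v}'(0)=\ell(uyv)-\ell(yuv)$. ∎

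#### Step 7. The case $\theta=0$: the representation

By Lemma 7, we may work in the commutative monoid of lives modulo reordering. Let $\mathcal K$ be the set of $h\in\mathcal B$ such that $\ell(e^{-X}Yh)\ge0$ for all $X,Y\in\mathcal B_+$. By (16), $\mathcal C\subseteq\mathcal K$.

If $h\in\mathcal K$ and $y\in L$, Lemma 5 applies to $y$ and $e^{-X}Yh$. Moments on $[0,1]$ are nonincreasing, so $(\mathbf 1-y)h\in\mathcal K$. By induction, (T4) applies to $y\mapsto\ell(y(v-u))$ whenever $u\le v$. Let $\lambda_{v-u}$ be the representing measure, and put $\lambda=\lambda_{z-\mathbf 1}$. Uniqueness gives
$$(1-\chi(z))\,\lambda_{v-u}=(\chi(u)-\chi(v))\,\lambda, \tag{20}$$
since both sides represent $y\mapsto\ell(y(\mathbf 1-z)(v-u))$.

The left side is nonnegative. So every $\chi$ in the support of $\lambda$ is nonincreasing for $\le$. In particular, such a $\chi$ has $\chi(z)=1$ only if it is the constant map $\chi_0\equiv1$. Also, $\lambda_{u-\mathbf 1}\le\lambda_{z^k-\mathbf 1}\le k\lambda$ for integers $k\ge|u|$. As $\lambda_{u-\mathbf 1}$ has total mass $\ell(u)$, (20) yields
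$$\ell(u)=\lambda_{u-\mathbf 1}(\{\chi_0\})+\int_{\chi(z)<1}\frac{1-\chi(u)}{1-\chi(z)}\,d\lambda(\chi). \tag{21}$$

The first term is additive in $u$, because $\lambda_{uv-\mathbf 1}=\lambda_{u-\mathbf 1}+\chi(u)\lambda_{v-\mathbf 1}$. It is nondecreasing, because $\lambda_{v-\mathbf 1}=\lambda_{u-\mathbf 1}+\lambda_{v-u}$ for $u\le v$. So it equals $\alpha w_0(u)$ for some $\alpha\ge0$ and $w_0\in W$.

If $\chi(z)=0$, then $\chi(z^t)=0$ for all $t>0$. By (14) and (21), these maps have total mass at most $t/d$ for every $t>0$, and hence mass zero. Every other $\chi\ne\chi_0$ in the support is $e^{-rw(\cdot)}$ for a unique $(r,w)\in(0,\infty)\times W$. This parametrization is a homeomorphism onto its image. Putting $d\mu=\frac r{1-e^{-r}}d\lambda$, we get
$$\ell(u)=\alpha w_0(u)+\int\frac{1-e^{-rw(u)}}r\,d\mu(r,w). \tag{22}$$
Take $u=z^t$, divide by $t$ and let $t\downarrow0$. By (14) and monotone convergence, $\mu$ is finite.

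Define $\hat V=\alpha K_{0,w_0}+\int K_{r,w}\,d\mu$ on $\mathcal P$. Each $K_{r,w}$ satisfies (V1), has Lipschitz constant at most $1/c$ on $\mathcal P_c$, and is additive over products. Moreover, for $r>0$ and $X\in\mathcal B_+$,
$$K_{r,w}(\Pi(X))=\sum_uX(u)\frac{1-e^{-rw(u)}}r,\qquad K_{0,w}(\Pi(X))=\sum_uX(u)w(u).$$
By (22), $\hat V(\Pi(X))=\ell(X)$, and in particular $\hat V(Z_t)=t$. So $\hat V$ is an index with derivative $\ell$, and $V=\hat V$ by Lemma 3. By (8) and dominated convergence, the same formula represents $\succsim$ on all of $\Delta$. The sum of $\alpha$ and the mass of $\mu$ is positive, since $\ell(z)=1$. Dividing by it gives (2). This completes the proof of Theorem 5. ∎

### Proof of Theorems 1 and 2

Under (1), direct calculation gives
$$U(zx)-U(xz)=\delta(x)\,U(z)\int_0^1e^{-\rho(x)s}\,ds .$$
So TM holds if $\delta\not\equiv0$. If $\delta\equiv0$, then $U(u)=(1-e^{-rw(u)})/r$, or $w(u)$ when $r=0$. In that case (1) is ordinally equivalent to $K_{r,w}$, which has the form (2). Every function (2) violates TM. Theorem 5 now gives Theorem 1, and the equivalence of statements 1 and 3 in Theorem 2.

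We have seen that (2) satisfies IF. Conversely, IP and IF give $uv\sim z^{\Phi(u)}v\sim z^{\Phi(u)+\Phi(v)}$. The same holds for $vu$, so TM fails. ∎

### Proof of Theorems 3 and 4

Function (3) is (1) with $\delta=r(1-w)$, and (4) is a case of (2). Function (5) is (1) with $r=\rho(a_*)$ and $\delta(a,p)=\rho(a)-rq(a)p$. So all three satisfy BASIC. Each is affine in productivity, and the remaining axioms follow by substitution.

Conversely, both sets of axioms imply PICHT. Let $x=(a,p)$, $x'=(a,p')$ and $\bar x=(a,\frac{p+p'}2)$. PICHT gives
$$\tfrac12x^tv+\tfrac12(x')^tv\sim\bar x^tv. \tag{23}$$
We use the fact that a bounded solution of Jensen's midpoint equation on $[0,1]$ is affine. By Theorem 5, there are two cases.

*Case 1: $\succsim$ is represented by (1).* Using (23) with $v=\mathbf 1$ and $v=z$ gives
$$e^{-\rho(x)t}+e^{-\rho(x')t}=2e^{-\rho(\bar x)t}\qquad(t\ge0).$$
Distinct exponentials are linearly independent, so $\rho$ depends on health only. Then (23) gives $w(a,p)=c(a)+k(a)p$, with $0\le c(a)\le c(a_*)=1-k(a_*)$.

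Under PICT, $k(a)\int_0^te^{-\rho(a)s}ds$ is independent of $a$ for every $t$. Under PS, $k(a_*)>0$. Hence $k$ and $\rho$ are constant, which gives (3) with $\sigma=1-k$ and $\sigma q=c$.

Under TIUP, $c\equiv0$. Also $\rho(a)=\delta(a,0)\ge\delta(a_*,0)=\rho(a_*)$. This gives (5) with $q=k$.

*Case 2: $\succsim$ is represented by (2).* With $v=\mathbf 1$, (23) says that $E(\frac12x^t+\frac12(x')^t)=tE(\bar x)$. Dividing by $t$ and letting $t\downarrow0$ gives $E(\bar x)=\frac12E(x)+\frac12E(x')$. Taking $t=1$ then gives
$$\int\Big[\tfrac12w(x)+\tfrac12w(x')-K_{r,w}\big(\tfrac12x+\tfrac12x'\big)\Big]d\mu=0 .$$
The integrand is continuous and nonnegative, and it vanishes only if $w(x)=w(x')$. So every weight function in the support of $\mu$ depends on health only. It follows that $\alpha w_0(a,p)=c(a)+k(a)p$, with $0\le c(a)\le c(a_*)$.

Under PICT, $k$ is constant, and under PS it is positive. The remaining terms depend on health only and have total weight $c(a_*)+1-\alpha=1-k$. This gives (4) with $\sigma=1-k$.

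Under TIUP, $0=E((a_*,0))=c(a_*)+1-\alpha$. So $\mu=0$ and $c\equiv0$, which gives (5) with $q=k$ and $\rho\equiv0$. ∎
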